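\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\XX{\mathrm{X}}
\newcommand\YY{\mathrm{Y}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\GG{\mathbf{G}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathfrak{L}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Abramov extensions]{Abramov extensions and inverse Gowers theory beyond abelian groups of bounded exponent}
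\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jamneshan, Shalom and Tao showed that an ergodic system of order $\le k$ for an abelian group of bounded exponent is a factor of an Abramov system of order $\le k$, and deduced an inverse theorem for the Gowers norms with polynomial phases. We extend these results in two directions.

For an arbitrary countable abelian group, a system of order $\le k$ has an Abramov extension of order $\le k$ as soon as it has an extension generated by polynomials of any degrees. When $k\ge2$, all systems have one precisely when the exponent is bounded. We also prove the extension theorem and the inverse theorem for a large class of nilpotent groups. It includes all nilpotent groups of square-free exponent, and all nilpotent $p$-groups of bounded exponent with their Zassenhaus filtration. Both theorems fail for general nilpotent groups of bounded exponent.

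The positive results rest on a pointwise statement. A morphism from any abelian group to a $k$-step nilspace that takes at most $s$ values is a function of $O_{k,s}(1)$ polynomials of degree $\le k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we ask for which groups, and for which systems, the Host--Kra factor of order $k$ can be described by polynomials of degree $k$. We begin with the notation. The facts about nilspaces that we use are listed in Appendix~\ref{app}.

\subsection{Measure-preserving systems}

A \emph{filtered group} is a group $\Gamma$ with subgroups $\Gamma=\Gamma_1\ge\Gamma_2\ge\cdots$, eventually trivial, such that $[\Gamma_i,\Gamma_j]\le\Gamma_{i+j}$. Unless another filtration is specified, an abelian group has the \emph{standard} one, with $\Gamma_2=0$. We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$.

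\begin{definition}[Polynomials and Abramov systems]
Let $\Gamma$ be a countable filtered group, and let $\XX$ be a $\Gamma$-system, that is, a measure-preserving action $T$ on a Lebesgue probability space. Put $\partial_hP=P\circ T^h-P$.
\begin{itemize}
\item[(i)] A measurable map $P\colon\XX\to\T$ is a \emph{polynomial of degree $\le k$} if $\partial_{h_1}\cdots\partial_{h_n}P=0$ whenever $h_i\in\Gamma_{w_i}$ and $w_1+\dots+w_n>k$. Polynomials on a filtered group, with values in any abelian group, are defined by the same condition.
\item[(ii)] An ergodic system $\XX$ is \emph{Abramov of order $\le k$} if it is generated by its polynomials of degree $\le k$.
\item[(iii)] An ergodic system $\XX$ is \emph{of order $\le k$} if it equals its $k$-th Host--Kra factor $\ZZ^{\le k}(\XX)$. For this factor see \cite{HK,BTZ}, and \cite[\S5]{CS1} in the filtered case.
\end{itemize}
\end{definition}

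Bergelson, Tao and Ziegler \cite{BTZ} proved that $\F_p^\omega$-systems of order $\le k$ are Abramov of order $\le k$ when $p$ is large. This can fail for small $p$ \cite{JST-ce}. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS-ab} showed that, for every $p$, such a system is still a \emph{factor} of an Abramov system of order $\le k$. Jamneshan, Shalom and Tao \cite[Theorem 1.10]{JST} proved the same for all abelian groups of bounded exponent; theirs is the work closest to ours. Our first result settles what happens when the exponent is unrestricted.

\begin{theorem}[Abramov extensions for arbitrary abelian groups]\label{thm:abelian}
Let $\Gamma$ be a countable abelian group and $k\ge1$.
\begin{itemize}
\item[(i)] An ergodic $\Gamma$-system of order $\le k$ is a factor of an Abramov system of order $\le k$ if and only if it is a factor of an ergodic system generated by polynomials (of arbitrary, possibly unbounded, degrees).
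\item[(ii)] If $k\ge2$, these conditions hold for all ergodic $\Gamma$-systems of order $\le k$ if and only if $\Gamma$ has bounded exponent.
\end{itemize}
\end{theorem}

Thus the degree is never an obstruction. Part (i) has a finitary counterpart, in which the bound does not involve the exponent.

\begin{corollary}[Degree reduction]\label{cor:degree}
For $K\ge k\ge1$ and $\delta>0$ there is $\varepsilon=\varepsilon(K,k,\delta)>0$ with the following property. If $G$ is any finite abelian group and $P\colon G\to\T$ is a polynomial of degree $\le K$ with $\|e(P)\|_{U^{k+1}(G)}\ge\delta$, then $|\E_{x\in G}\,e(P(x)-Q(x))|\ge\varepsilon$ for some polynomial $Q$ of degree $\le k$.
\end{corollary}

\subsection{Nilpotent groups}

Next we drop commutativity. A filtered group is a nilspace under its Host--Kra cubes, and our hypothesis concerns only this nilspace.

\begin{definition}[Admissible groups]
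A \emph{weighted group} is a direct sum $G=\bigoplus_iC_i$ of cyclic groups of bounded prime power orders, with bounded \emph{weights} $w_i\ge1$, filtered by $G_w=\bigoplus_{w_i\ge w}C_i$. It is \emph{$k$-admissible} if, for each prime $p\le k$, the summands of $p$-power order either all have weight $1$ or all have order $p$. A filtered group is \emph{$k$-admissible} if it is isomorphic as a nilspace to a $k$-admissible weighted group.
\end{definition}

\begin{proposition}[Examples]\label{prop:examples}
The following filtered groups are $k$-admissible.
\begin{itemize}
\item[(i)] Abelian groups of bounded exponent.
\item[(ii)] Filtered groups such that $g^p\in\Gamma_{pw}$ for all $w$ and all $g\in\Gamma_w$, and finite products of such groups for distinct primes $p$. This covers every nilpotent group of square-free exponent with any filtration, and every nilpotent $p$-group of bounded exponent with its Zassenhaus filtration.
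\item[(iii)] Unitriangular matrix groups, filtered by distance from the diagonal, over any ring whose characteristic $m>0$ satisfies $p^2\nmid m$ for all primes $p\le k$.
\end{itemize}
\end{proposition}

\begin{theorem}[Abramov extensions for nilpotent groups]\label{thm:nilpotent}
Let $\Gamma$ be a countable $k$-admissible group. Then each ergodic $\Gamma$-system of order $\le k$ has an extension that is Abramov of order $\le k$.
\end{theorem}

For a finite filtered group $G$, the seminorm $U^{k+1}(G)$ is defined like the Gowers norm, by averaging over the Host--Kra cubes of $G$ \cite[Definition 1.4]{CS2}.

\begin{theorem}[Inverse Gowers theorem for nilpotent groups]\label{thm:inverse}
For $k,m\ge1$ and $\delta>0$ there is $\varepsilon=\varepsilon(k,m,\delta)>0$ with the following property. Let $G$ be a finite $k$-admissible group of exponent dividing $m$, and let $f\colon G\to\C$ satisfy $|f|\le1$ and $\|f\|_{U^{k+1}(G)}\ge\delta$. Then $|\E_{x\in G}f(x)e(-P(x))|\ge\varepsilon$ for some polynomial $P\colon G\to\T$ of degree $\le k$.
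\end{theorem}

The groups in Proposition~\ref{prop:examples}(i) give Theorems 1.10 and 1.11 of \cite{JST}. Our proofs do not use the results of that paper. Earlier cases of the abelian inverse theorem are due to Tao and Ziegler \cite{TZ} for $\F_p^n$ and to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS-bt} for square-free exponent; see also \cite{JST-td}, and \cite{Mil} for quantitative results when $k=3$. For non-abelian groups, Candela and Szegedy \cite{CS1,CS2} proved structure and inverse theorems in terms of general compact nilspaces, and these are our starting point. The recent proof of the Jamneshan--Tao conjecture \cite{CGSS-JT} replaces the nilspaces in the inverse theorem by nilmanifolds. That does not in itself produce polynomial phases, as the example in \S\ref{sec:rips} shows.

All of our positive results are deduced from the following statement. It involves no measure and no exceptional set.

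\begin{theorem}[Technical form of the main theorem]\label{thm:pointwise}
For $k,s\ge1$ there is $r=r(k,s)$ with the following property. Let $\Gamma$ be an arbitrary abelian group or a $k$-admissible group, and let $\phi$ be a morphism from $\Gamma$ to a $k$-step nilspace that takes at most $s$ values. Then there are polynomials $P_1,\dots,P_r\colon\Gamma\to\T$ of degree $\le k$, each taking finitely many values, and a map $F$, such that
\[
\phi(x)=F(P_1(x),\dots,P_r(x))\qquad\text{for every }x\in\Gamma.
\]
\end{theorem}

\subsection{An illustrative example}\label{sec:rips}

One would like Theorems~\ref{thm:nilpotent} and~\ref{thm:inverse} for all nilpotent groups of bounded exponent, but this is false. Rips \cite{Rips} found a finite $2$-group $\Gamma$ of class $3$ with an element $z\ne1$ such that $z-1$ lies in the fourth power of the augmentation ideal of $\Z[\Gamma]$. Give $\Gamma$ its lower central series. Every polynomial of degree $\le3$ is then $z$-invariant, so $z$ acts trivially on all factors of Abramov systems of order $\le3$.

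On the other hand, $\Gamma$ is a $3$-step nilspace. So its translation action on itself has order $\le3$, and $U^4(\Gamma)$ is a norm. This action has no Abramov extension of order $\le3$. Likewise, a non-zero function with mean zero on every coset of $\langle z\rangle$ has positive $U^4$ norm and is orthogonal to all cubic phases.

We do not determine the exact class of nilpotent groups for which the theorems hold. In particular, we do not know whether the condition at the primes $p\le k$ is needed for weighted groups. Our bounds are ineffective.

\section{Overview of the main steps in the argument}

The proof of Theorem~\ref{thm:pointwise} has three steps, which we present in reverse order.

In \S\ref{sec:ultra} we use ultrafilters to show that a morphism $\phi\colon G\to N$ is determined by a product
\[
\Psi(a_1(x))\cdots\Psi(a_l(x)).
\]
Here $C$ is a bounded weighted group, the $a_i\colon G\to C$ are homomorphisms, and $\Psi$ is a polynomial map from $C$ to a filtered group of degree $\le k$. The length $l$ is unbounded.

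In \S\ref{sec:words} we show that such a product is determined by its Magnus expansion, truncated at weight $k$. The expansion is a polynomial of degree $\le k$ with values in a bounded \emph{abelian} group, which is what we want. This step is a dimension subgroup problem, of the kind that has a negative answer for the group of Rips.

For primes $p>k$ that problem is solved by the Dynkin operator. For small primes we need to know which $\F_p$-valued functions have $p^v$-th roots of a given degree. The importance of roots was recognized in \cite{BTZ,TZ}. The lack of a usable description of them over $\Z/4\Z$ is the difficulty that \cite[\S6]{JST} circumvents with polynomial towers and purity. We instead compute the degrees of these roots directly, in \S\ref{sec:roots}.

The main theorems for admissible groups are proved in \S\ref{sec:main}, and arbitrary abelian groups are treated in \S\ref{sec:abelian}. We will often use the fact that a polynomial $P$ of degree $\le k$ on an abelian group of exponent $m$ satisfies
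\begin{equation}\label{eq:torsion}
m^k(P-P(0))=0.
\end{equation}
Indeed, the top derivative of $P$ is additive in each direction, so multiplication by $m$ lowers a positive degree.

\section{Taking roots of polynomials: the role of divided differences}\label{sec:roots}

Fix a prime $p$ and $G=\prod_{j=1}^N\Z/p^{b_j}\Z$, with $1\le b_1\le\dots\le b_N$ and the standard filtration. We regard functions on $G$ as periodic functions on $\N^N$, where $0\in\N$. Any function $Q$ on $\N^N$ has a Mahler expansion
\[
Q(x)=\sum_\gamma c_\gamma(Q)\binom x\gamma,\qquad c_\gamma(Q)=\Delta^\gamma Q(0),\qquad \binom x\gamma=\prod_j\binom{x_j}{\gamma_j},
\]
where $\Delta_j$ is the forward difference in $x_j$. The degree of $Q$ is the largest $|\gamma|$ with $c_\gamma(Q)\ne0$. By Lucas's theorem, the functions $\binom x\alpha\bmod p$ with $0\le\alpha_j<p^{b_j}$ form a basis of the functions $G\to\F_p$. The letter $\alpha$ will denote such an index.

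If $\alpha_j\ge1$, define the \emph{level} $l_j$ by $p^{l_j-1}\le\alpha_j<p^{l_j}$, and the \emph{threshold} $\tau_j=b_j-l_j$. Indices with $\alpha_j=0$ have no level or threshold. Put $\lambda(l)=p^{l-1}(p-1)$ and, for $v\ge0$,
\[
W(\alpha,v)=|\alpha|+\sum_{n=0}^{v-1}\max\{\lambda(l_j):\tau_j\le n\},\qquad\text{with }\max\emptyset=0.
\]

\begin{theorem}[Degrees of roots]\label{thm:roots}
Let $P=\frac1p\sum_\alpha a_\alpha\binom x\alpha\bmod1$ be non-zero, with $a_\alpha\in\{0,\dots,p-1\}$. The least degree of a function $Q\colon G\to\T$ with $p^vQ=P$ is $\max\{W(\alpha,v):a_\alpha\ne0\}$.
\end{theorem}

For $G=\F_p^N$ this reduces to the exact roots property of \cite{TZ}. The one-variable estimates go back to Weisman \cite{Wei}, and the largest degree of a function $G\to\Z/p^{v+1}\Z$ was found by Clark and Schauz \cite{ClS}. The dual problem of describing augmentation quotients was studied by Hales \cite{Hal} and by Chang and Tang \cite{CT}. What we need is that roots can be taken one monomial at a time, and we give a complete proof.

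\subsection{Two constructions}

Let $\OO=\Z_p[[t]]$ and $q=1+t$, and set
\[
g_{l,\tau}=\frac{q^{p^{l+\tau}}-1}{q^{p^{l-1}}-1}.
\]
As a polynomial in $q$, it is monic with simple roots, namely the roots of unity of orders $p^l,\dots,p^{l+\tau}$. Its value at $t=0$ is $p^{\tau+1}$.

A function $U\colon\N^N\to\OO$ is \emph{$(l,\tau)$-periodic} if, modulo $g_{l,\tau}\OO$, it has period $p^{b_j}$ in $x_j$ for each $j$. It has \emph{$t$-degree $\le d$} if $c_\gamma(U)\in t^{|\gamma|-d}\OO$ whenever $|\gamma|\ge d$. Its \emph{symbol}, relative to this $d$, is then
\[
\sum_{|\gamma|\ge d}\bigl([t^{|\gamma|-d}]c_\gamma(U)\bigr)X^\gamma\in\Z_p[[X_1,\dots,X_N]].
\]
When functions of disjoint sets of variables are multiplied, the $t$-degrees add and the symbols multiply.

Recall that the divided difference of $f$ at nodes $z_0,\dots,z_n$ is $\sum_af(z_a)/\prod_{a'\ne a}(z_a-z_{a'})$. For $f(z)=z^d$ it equals the complete symmetric polynomial $h_{d-n}(z_0,\dots,z_n)$, which is zero if $d<n$.

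\begin{lemma}[Gaussian binomial coefficients]\label{lem:gauss}
Let $\alpha_j\ge1$, $l\ge l_j$, $\tau\le\tau_j$ and $n=p^{l-l_j}$. There is an $(l,\tau)$-periodic function $B_j$ of $x_j$ alone that equals $\binom{x_j}{\alpha_j}$ at $t=0$ and has $t$-degree $\le\alpha_j$, with symbol $X_j^{\alpha_j}\prod_{a=1}^{\alpha_j}(1-anX_j)^{-1}$.
\end{lemma}

\begin{proof}
Let $B_j(x_j)\in\Z[q]$ be the divided difference of $z^{x_j}$ at the nodes $q^{an}$, $0\le a\le\alpha_j$. Its $d$-th Mahler coefficient is the divided difference of $(z-1)^d$, which is
\[
h_{d-\alpha_j}(0,q^n-1,\dots,q^{\alpha_jn}-1).
\]
This gives everything except periodicity. If $\zeta$ is a root of $g_{l,\tau}$, the order of $\zeta^n$ is at least $p^{l_j}>\alpha_j$ and divides $p^{b_j}$. So at $q=\zeta$ the nodes are distinct $p^{b_j}$-th roots of unity, and $B_j$ has period $p^{b_j}$ there.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
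Let $1\le l<l'$, $\tau\ge0$, $e\ge1$ and $D=e\lambda(l)$. There is a $\Z_p$-linear map $L\colon\OO\to\OO$ such that:
\begin{itemize}
\item[(i)] $L(g_{l,\tau}\OO)\subset g_{l',\tau+e}\OO$;
\item[(ii)] the constant terms satisfy $L(u)(0)\equiv(-1)^eu(0)\pmod p$;
\item[(iii)] if $d\ge D$ and $u\in t^d\OO$, then $L(u)\in t^{d-D}\OO$ and $[t^{d-D}]L(u)=p^e\kappa_d\,[t^d]u$, where $\kappa_D=1$ and $\kappa_d\in p\Z$ for $d>D$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=g_{l,\tau}$, $g'=g_{l',\tau+e}$ and $\lambda=\lambda(l)$. There are $(e+1)\lambda>D$ integers of the form $p^{l'-l+i}a$ with $0\le i\le e$, $1\le a<p^l$ and $p\nmid a$. Choose $D+1$ of them, $\nu_0,\dots,\nu_D$. Let $L(u)$ be $g'$ times the divided difference of $u/g$, as a function of $t$, at the nodes $q^{\nu_0}-1,\dots,q^{\nu_D}-1$. Explicitly,
\begin{equation}\label{eq:L}
L(u)=g'\sum_{n\ge D}\bigl([t^n](u/g)\bigr)\,h_{n-D}(q^{\nu_0}-1,\dots,q^{\nu_D}-1)\in\Q_p[[t]].
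\end{equation}
This gives (i) at once.

We show that $L(\OO)\subset\OO$. By (i) and Weierstrass division, we may assume that $u$ is a polynomial of degree less than $\deg g$. Then $L(u)$ is a quotient of an element of $\Z_p[q,q^{-1}]$ by a product of cyclotomic polynomials. Those cyclotomic polynomials whose index is not a power of $p$ are units of $\OO$. So it suffices to show that $L(u)$ has no pole at a root of unity $\zeta$ of $p$-power order.

By partial fractions, $L(u)$ is a linear combination of the functions $g'/\prod_\nu(q^\nu-\eta)$, where $\eta$ runs over the roots of $g$ in the variable $q$. Suppose that $\zeta^\nu=\eta$ with $\nu=p^{l'-l+i}a$. The order of $\zeta$ is then $p^{l'-l+i}$ times that of $\eta$, so $\zeta$ is a root of $g'$. The two orders determine $i$, and $a$ is then determined modulo $p^l$. Thus at most one factor $q^\nu-\eta$ vanishes at $\zeta$, and its simple zero is cancelled by $g'$.

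Part (iii) follows from \eqref{eq:L} with $\kappa_d=h_{d-D}(\nu_0,\dots,\nu_D)$, since $p$ divides every $\nu$.

For (ii), write $p^{\tau+1}/g=\sum_n\beta_nt^n$, so that $L(u)(0)=p^e\sum_{n\le D}\beta_{D-n}[t^n]u$. The polynomial $g$ is a product of $\tau+1$ Eisenstein polynomials in $t$ with constant term $p$. One has degree $\lambda$ and the others have larger degree. So after the substitution $t=p^{1/\lambda}z$, the polynomial $g/p^{\tau+1}$ has integral coefficients and reduces to $1+z^\lambda$. Hence $\beta_n$ has $p$-adic valuation at least $-n/\lambda$, and $p^e\beta_D\equiv(-1)^e\pmod p$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:roots}}

Fix $(\alpha,v)$. We select indices $i_1,\dots,i_r$ recursively, starting from $l(0)=0$. Given $l(s-1)$, consider the indices $j$ with $l_j>l(s-1)$.
\begin{itemize}
\item If none has $\tau_j<v$, stop. Put $r=s-1$, $\tau(s)=v$ and $l(s)=b_N+1$.
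\item Otherwise let $\tau(s)$ be their least threshold, let $l(s)$ be the largest level among those of threshold $\tau(s)$, and let $i_s$ be the least index of level $l(s)$.
\end{itemize}
Since the $b_j$ are non-decreasing, $i_s$ has threshold $\tau(s)$. Both $l(s)$ and $\tau(s)$ increase strictly, so $i_1<\dots<i_r$. With $e_s=\tau(s+1)-\tau(s)$ and $D_s=e_s\lambda(l(s))$, we have
\[
W(\alpha,v)=|\alpha|+D_1+\dots+D_r .
\]

\smallskip\noindent\emph{Construction of roots.}
For $1\le s\le r+1$ let $I_s=\{j:l(s-1)<l_j\le l(s)\}$. Each $j\in I_s$ has $\tau_j\ge\tau(s)$, so Lemma~\ref{lem:gauss} gives an $(l(s),\tau(s))$-periodic function $B_j$. Let $L_s$ be the transfer from $(l(s),\tau(s))$ to $(l(s+1),\tau(s+1))$, and put
\[
U_1=\prod_{j\in I_1}B_j,\qquad U_{s+1}=L_s(U_s)\prod_{j\in I_{s+1}}B_j .
\]
By the two lemmas, $U_{r+1}$ is $(l(r+1),v)$-periodic, has $t$-degree $\le W(\alpha,v)$, and is congruent to $\pm\binom x\alpha$ modulo $(p,t)$. Set $t=0$, divide by $\pm p^{v+1}$ and reduce modulo $\Z_p$. We obtain $Q_{\alpha,v}\colon G\to\Q_p/\Z_p\subset\T$ with
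\begin{equation}\label{eq:root}
p^vQ_{\alpha,v}=\frac1p\binom x\alpha,\qquad\deg Q_{\alpha,v}\le W(\alpha,v).
\end{equation}

\smallskip\noindent\emph{Leading terms.}
By Lemma~\ref{lem:transfer}(iii), $L_s$ multiplies the symbol by $p^{e_s}$ and, up to terms divisible by a further factor of $p$, keeps only its homogeneous part of the new $t$-degree. The symbol of $B_j$, for $j\in I_s$ with $l_j<l(s)$, is $X_j^{\alpha_j}$ modulo $p$. So the part of degree $W(\alpha,v)$ of the symbol of $U_{r+1}$ is $p^{v-\tau(1)}$ times a form congruent modulo $p$ to $X^\alpha\sigma_1\cdots\sigma_r$. Here $\sigma_s$ is the part of degree $D_s$ of
\[
\prod_{j:\,l_j=l(s)}\ \prod_{a=1}^{\alpha_j}(1-aX_j)^{-1}.
\]

Modulo $p$ we have $\prod_{a=1}^{p^l-1}(1-aX)=1-X^{\lambda(l)}$. Therefore, for $1\le n<p^l$, we have $\prod_{a=1}^n(1-aX)^{-1}=E(X)/(1-X^{\lambda(l)})$ with $E(0)=1$ and $\deg E<\lambda(l)$. Hence $X_{i_s}^{D_s}$ has coefficient $1$ in $\sigma_s$ modulo $p$.

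Order monomials lexicographically, with $X_1>X_2>\cdots$. We have shown that the Mahler coefficients of $p^{\tau(1)}Q_{\alpha,v}$ in degree $W(\alpha,v)$ lie in $\frac1p\Z/\Z$. The leading non-zero one is at the index $\gamma$ given by
\[
\gamma_{i_s}=\alpha_{i_s}+D_s\quad(1\le s\le r),\qquad\gamma_j=\alpha_j\quad\text{otherwise}.
\]

\smallskip\noindent\emph{The pair $(\gamma,\tau(1))$ determines $(\alpha,v)$.}
Suppose that we know $l(s-1)$ and $\tau(s)$ for some $s\le r+1$. Consider
\[
S=\{j:\ b_j-\tau(s)>l(s-1)\text{ and }\gamma_j\ge p^{b_j-\tau(s)}\}.
\]
The indices $i_1,\dots,i_{s-1}$ fail the first condition. An unselected index $j\in S$ would have $l_j>l(s-1)$ and $\tau_j<\tau(s)$, contrary to the choice of $\tau(s)$. If $s\le r$ then $i_s\in S$, because $e_s\ge1$ gives $\gamma_{i_s}\ge p^{l(s)}$.

So if $S$ is empty, then $s=r+1$ and $v=\tau(s)$. Otherwise $i_s=\min S$ and $l(s)=b_{i_s}-\tau(s)$. In that case $\alpha_{i_s}$ is confined to a known interval of $\lambda(l(s))$ integers. Hence $\gamma_{i_s}$ determines $\alpha_{i_s}$ and $e_s$, and thus $\tau(s+1)$. The claim follows by induction on $s$.

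\smallskip\noindent\emph{Conclusion.}
By \eqref{eq:root} and induction on $v$, any $Q$ with $p^vQ=P$ has an expansion
\[
Q=\sum_\alpha\sum_{v'\le v}a_{\alpha,v'}Q_{\alpha,v'},\qquad a_{\alpha,v'}\in\{0,\dots,p-1\},\qquad a_{\alpha,v}=a_\alpha .
\]
Let $d$ be the largest $W(\alpha,v')$ that occurs. Among the terms attaining $d$, let $w$ be the largest value of $\tau(1)$. Only the terms with these values of $d$ and $w$ contribute to the degree $d$ Mahler coefficients of $p^wQ$. Their leading indices are distinct, so they do not cancel, and $\deg Q=d$. This proves the lower bound, which is attained by $\sum_\alpha a_\alpha Q_{\alpha,v}$. \qed

\subsection{The monomial property}

Now let $G=\bigoplus_i\Z/m_i\Z$ be a finite weighted group. Then
\[
\Z[G]=\Z[t_1,t_2,\dots]/((1+t_i)^{m_i}-1)_i ,
\]
and the \emph{monomials} $t^\alpha$ with $0\le\alpha_i<m_i$ form a basis. Let $J^d$ be the ideal generated by the products $\prod_i([h_i]-[0])$ with $h_i\in G_{d_i}$ and $\sum d_i\ge d$. Equivalently, $J^d$ is spanned by all $t^\gamma$ with $\sum w_i\gamma_i\ge d$. A function on $G$ has degree $<d$ exactly when its linear extension kills $J^d$. We keep the notation $J^d$ after localizing at $p$.

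\begin{corollary}\label{cor:monomial}
Suppose that the summands of $G$ of $p$-power order all have weight $1$, or all have order $p$. Then, for all $d$ and $v$, the subspace
\[
K=\{s\bmod p:\ s\in\Z_{(p)}[G],\ p^vs\in J^d\}\subset\F_p[G]
\]
is spanned by monomials.
\end{corollary}

\begin{proof}
If $p\nmid m_i$, then $t_i$ generates an idempotent ideal of $\Z_{(p)}[G]$, so its multiples lie in every $J^d$. We may therefore assume that $G$ is a $p$-group.

Suppose that all weights are $1$. As $\Q_p/\Z_p$ is divisible, a function $G\to\frac1p\Z/\Z$ annihilates $K$ exactly when it has a $p^v$-th root of degree $<d$. By Theorem~\ref{thm:roots}, this annihilator is spanned by a subset of the functions $\frac1p\binom x\alpha$. These form the basis dual to the monomials.

Suppose instead that all orders are $p$. Then $t_i\Z[t_i]$ is isomorphic to $\Z[\zeta_p]$, with $t_i$ acting as $\zeta_p-1$, and $p$ acts on it as a unit times $t_i^{p-1}$. So for $n\ge1$ the ideal $t_i^n\Z[t_i]$ is spanned by the $p^et_i^a$ with $1\le a<p$ and $a+e(p-1)\ge n$. Hence $J^d$ is itself spanned by multiples of monomials.
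\end{proof}

\section{Words in a polynomial map: the role of the Magnus expansion}\label{sec:words}

Let $C$ be a finite $k$-admissible weighted group, and let $I\subset\Z[C]$ be the augmentation ideal, with basis $[c]-[0]$, $c\ne0$. Give the tensor algebra $\mathsf A=\bigoplus_{n\ge0}I^{\otimes n}$ the tensor product of the filtrations $J^d$, which we also denote by $J^d$. Put $R=\mathsf A/J^{k+1}\mathsf A$. The image $R_+$ of $\bigoplus_{n\ge1}I^{\otimes n}$ is a finite nilpotent ideal of $R$. Define
\[
\mu\colon C\to1+R_+,\qquad\mu(c)=1+([c]-[0]).
\]
For a map $\Psi$ from $C$ to a filtered group $H$, put $\partial_h\Psi(c)=\Psi(c)^{-1}\Psi(c+h)$. We call $\Psi$ \emph{polynomial} if $\partial_{h_1}\cdots\partial_{h_n}\Psi$ takes values in $H_{w_1+\dots+w_n}$ whenever $n\ge1$ and $h_i\in C_{w_i}$.

\begin{theorem}[Magnus expansions determine words]\label{thm:magnus}
Let $H$ be a filtered group with $H_{k+1}=1$, and let $\Psi\colon C\to H$ be polynomial with $\Psi(0)=1$. Then the product $\Psi(c_1)\cdots\Psi(c_l)$ depends only on $\mu(c_1)\cdots\mu(c_l)\in R$.
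\end{theorem}

Let $\theta(a_1\otimes\dots\otimes a_n)=[\dots[a_1,a_2],\dots,a_n]$, and let $\LL_n=\theta(I^{\otimes n})$ be the group of Lie elements of degree $n$. We use three classical facts \cite[Chapter 5]{MKS}.
\begin{itemize}
\item The group $\LL_n$ is a direct summand of $I^{\otimes n}$.
\item We have $\theta(\ell)=n\ell$ for $\ell\in\LL_n$ (Dynkin--Specht--Wever).
\item Let $\mathsf F$ be the free group on symbols $y_c$, $c\ne0$. The leading term of the Magnus expansion $y_c\mapsto1+([c]-[0])$ gives isomorphisms $\gamma_n\mathsf F/\gamma_{n+1}\mathsf F\cong\LL_n$ that carry commutators to brackets (Magnus--Witt).
\end{itemize}

\begin{lemma}\label{lem:lie}
Let $1\le n\le k$ and $J=J^{k+1}(I^{\otimes n})$. Then $\LL_n\cap J=\theta(J)$.
\end{lemma}

\begin{proof}
Clearly $\theta(J)\subset\LL_n\cap J$. We prove equality after localizing at each prime $p$. For $p>k$ it follows from $\theta(\ell)=n\ell$.

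Let $p\le k$. The group $I^{\otimes n}$ is a filtered direct summand of $\Z[C^n]$, spanned by monomials. By Corollary~\ref{cor:monomial}, the space
\[
K_v=\{s\bmod p:\ s\in I^{\otimes n},\ p^vs\in J\}
\]
is spanned by a set of monomials. This set is invariant under permutations of the $n$ tensor factors. So $\theta$ preserves both its span and the span of the remaining monomials.

Suppose that $\ell=p^v\theta(s)\in J$. Write $s=s'+s''$, where $s'$ involves the monomials in $K_v$ and $s''$ the others. Since $\theta(s)\bmod p$ lies in $K_v$, we get $\theta(s'')\equiv0\pmod p$, and so $\theta(s'')\in p\LL_n$. Choose $\tilde s\equiv s'\pmod p$ with $p^v\tilde s\in J$. Then
\[
\ell-\theta(p^v\tilde s)\in J\cap p^{v+1}\LL_n .
\]
We iterate this from $v=0$. For large $v$ we have $p^vI^{\otimes n}\subset J$, so that $p^v\LL_n\subset\theta(J)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnus}]
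Let $\mathcal P_d$ be the group of maps $C\to R$ whose iterated additive derivatives of total weight $w\ge0$ take values in $J^{d+w}R$. Then $\mu\in\mathcal P_0$, and the Leibniz rule gives $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$.

If $f\in1+\mathcal P_d$ takes values in $1+R_+$, then $f^{-1}=\sum_i(1-f)^i\in\mathcal P_0$. So for $h\in C_w$,
\[
\partial_hf-1=f^{-1}\bigl(f(\cdot+h)-f\bigr)\in\mathcal P_{d+w}.
\]
It follows that $\mu$ is polynomial for the filtration $1+J^dR$ of the group $1+R_+$.

Put $y_0=1$, and extend $\Psi$ and $\mu$ to homomorphisms on $\mathsf F$ through $y_c\mapsto\Psi(c)$ and $y_c\mapsto\mu(c)$. The subgroups
\[
\mathsf F_d=\{y\in\mathsf F:\Psi(y)\in H_d,\ \mu(y)\in1+J^dR\}
\]
satisfy $[\mathsf F_d,\mathsf F_{d'}]\le\mathsf F_{d+d'}$, and both homomorphisms kill $\mathsf F_{k+1}$. The iterated derivatives of $c\mapsto y_c$ of total weight $\ge d$ take values in $\mathsf F_d$. Their images in $\mathsf F/\gamma_2\mathsf F=I$ span $J^d$. So each element of $J^d\subset I$ lifts to $\mathsf F_d$.

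We must show that $\mu(y)=1$ implies $\Psi(y)=1$. Suppose that $\mu(y)=1$ and $y\in\gamma_n\mathsf F$ with $n\le k$. The leading term of $y$ lies in $\LL_n\cap J^{k+1}$. By Lemma~\ref{lem:lie} it is a sum of brackets $\theta(a_1\otimes\dots\otimes a_n)$ with $a_i\in J^{d_i}$ and $\sum d_i\ge k+1$. Lift each $a_i$ to $\mathsf F_{d_i}$ and multiply the corresponding commutators. This gives $y'\in\mathsf F_{k+1}$ with $y(y')^{-1}\in\gamma_{n+1}\mathsf F$, and replacing $y$ by $y(y')^{-1}$ changes neither $\mu(y)$ nor $\Psi(y)$. After at most $k$ steps we reach $\gamma_{k+1}\mathsf F$, which $\Psi$ kills.
\end{proof}

\section{Morphisms as words: the role of ultrafilters}\label{sec:ultra}

Fix $k$ and a finite set of pairs (order, weight). Call a finite weighted group \emph{basic} if all its summands have these types. Call it \emph{small} if, in addition, it has at most $k$ summands. We fix one small group in each of the finitely many isomorphism classes. In this section $\Hom$ denotes filtration-preserving homomorphisms.

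Let $G_1,G_2,\dots$ be basic groups. Let $\GG$ be their ultraproduct, as a filtered abelian group, along a non-principal ultrafilter on $\N$. The phrase ``almost all $n$'' refers to this ultrafilter.

Let $C$ be basic, and let $u$ be an ultrafilter on the group $\Hom(C,\GG)$. For $c\in C$ and a finite-valued function $\xi$ on $\GG$, put
\[
(u_c\xi)(x)=\lim_{a\to u}\xi(x+a(c)).
\]
The operator $u_c$ commutes with translations and with all pointwise operations, and $u_0$ is the identity. It preserves the set $\mathcal M(N)$ of finite-valued morphisms from $\GG$ to a nilspace $N$. Convolution of ultrafilters corresponds to composition: $(u*u')_c=u_cu'_c$.

\begin{lemma}[Inverses]\label{lem:inverse}
For each $u$ there is an ultrafilter $\bar u$ such that $\bar u_c$ is inverse to $u_c$ on $\mathcal M(N)$, for all $c\in C$ and all nilspaces $N$ of finite step.
\end{lemma}

\begin{proof}
We first show that $u_c$ is injective on $\mathcal M(N)$, by induction on the step. Suppose that $u_c\xi=u_c\xi'$. By induction and (N2), $\xi'=\xi+P$ for a finite-valued polynomial $P$ with $u_cP=0$. If $P\ne0$, then some iterated derivative of $P$ is a non-zero constant. This is impossible, as $u_c$ commutes with derivatives and fixes constants.

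The ultrafilters of the form $v*u$ form a compact right-topological semigroup. By the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}, it contains an idempotent $\bar u*u$. An injective idempotent map is the identity, so $\bar u_cu_c=1$. As $\bar u_c$ is injective, it is a two-sided inverse.
\end{proof}

\begin{lemma}[Polynomiality]\label{lem:poly}
Let $N$ be a $k$-step nilspace, and let $H$ be the group of permutations of $\mathcal M(N)$ generated by the $u_c$, $c\in C$. Then $H$ has a filtration with $H_{k+1}=1$ for which $\Psi(c)=u_c$ is polynomial.
\end{lemma}

\begin{proof}
Let $\omega$ range over $\{0,1\}^{k+1}$. Let $\mathcal Q$ be the set of families $(\xi_\omega)$ in $\mathcal M(N)$ such that $(\xi_\omega(x_\omega))$ is a cube of $N$ for every cube $(x_\omega)$ of $\GG$. Let $\mathcal K\le H^{\{0,1\}^{k+1}}$ be the setwise stabilizer of $\mathcal Q$. If $(c_\omega)$ is a cube of $C$, then $(x_\omega+a(c_\omega))$ is a cube of $\GG$ for each $a\in\Hom(C,\GG)$. Applying this to $u$ and $\bar u$ shows that $(\Psi(c_\omega))\in\mathcal K$.

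For $1\le w\le k+1$, let $H_w$ consist of those $g\in H$ such that, for every face of codimension $w$, the tuple equal to $g$ on that face and to $1$ elsewhere lies in $\mathcal K$. These subgroups decrease, because a face is the disjoint union of its two halves. Testing on constant families and constant cubes, (N1) gives $H_{k+1}=1$.

A face of codimension $w+w'$ is an intersection of faces of codimensions $w$ and $w'$. Hence $[H_w,H_{w'}]\le H_{w+w'}$ when $w+w'\le k+1$. For larger $w+w'$ the commutators are trivial, by monotonicity.

Let $h_i\in C_{w_i}$ with $w=w_1+\dots+w_n\le k+1$. We claim that for each cube $(c_\omega)$ and each face $\Omega$ of codimension $w$, the tuple equal to $\partial_{h_n}\cdots\partial_{h_1}\Psi(c_\omega)$ on $\Omega$ and to $1$ elsewhere lies in $\mathcal K$. The case $n=0$ was shown above. For the inductive step, write $\Omega=\Omega'\cap\Omega''$ with codimensions $w-w_n$ and $w_n$. Take the quotient of the tuples given by the inductive hypothesis for $\Omega'$ and the two cubes $c$ and $c+h_n1_{\Omega''}$.

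Taking $c$ constant shows that the derivative takes values in $H_w$. Derivatives of larger total weight are trivial, since we may lower the weights and discard later derivatives. Finally $\Psi(c)=\partial_c\Psi(0)\in H_1$, so $H_1=H$.
\end{proof}

Let $\mathcal U$ be a finite set of ultrafilters, each $u\in\mathcal U$ being on $\Hom(C_u,\GG)$ for some small $C_u$. A \emph{$\mathcal U$-word} on a basic group $G$ is a family of operators
\[
h(x)=u^1_{a_1(x)}\cdots u^l_{a_l(x)}\qquad(x\in G),
\]
with $u^i\in\mathcal U$ and $a_i\in\Hom(G,C_{u^i})$. Write $\xi^h(x)=(h(x)\xi)(0)$.

Pushing forward and convolving shows that $h(x)=v_x$ for a single ultrafilter $v$ on $\Hom(G,\GG)$. As $G$ is finite, for any finite list of finite-valued functions $\xi$ there is therefore one $a\in\Hom(G,\GG)$ such that $\xi^h=\xi\circ a$ for all of them.

\begin{proposition}[Representation by words]\label{prop:words}
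Let $N$ be a $j$-step nilspace with $j\le k$. Let $\phi_n\colon G_n\to N$ be morphisms with values in a fixed finite set, and let $\phi\in\mathcal M(N)$ be their ultralimit. Then there is a finite set $\mathcal U$ such that, for almost all $n$, we have $\phi_n=\phi^{h_n}$ for some $\mathcal U$-word $h_n$ on $G_n$.
\end{proposition}

\begin{proof}
We induct on $j$; for $j=0$ the nilspace is a point. Let $j\ge1$, and let $Z$ and $\pi$ be as in (N2). For small $C$, let $\mathcal A(C)$ be the set of maps $P\colon C\to Z$ for which some ultrafilter $u$ on $\Hom(C,\GG)$ satisfies
\begin{equation}\label{eq:A}
u_c\phi=\phi+P(c)\qquad\text{for all }c\in C.
\end{equation}
This set contains $0$ and is closed under addition. It is finite, because $\phi(0)+P(c)$ is a value of $\phi$. So it is a group.

\smallskip\noindent\emph{Step 1.} There is a finite set $S\subset\GG$, containing $0$, with the following property. If $C$ is small, $a,a'\in\Hom(C,\GG)$, and $P\colon C\to Z$ satisfies
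\begin{equation}\label{eq:S}
\phi(y+a'(c))=\phi(y+a(c))+P(c)\qquad\text{for all }y\in S,\ c\in C,
\end{equation}
then $P\in\mathcal A(C)$.

Enlarging $S$ preserves this property, so we may treat one $C$ at a time. Suppose that each $S$ has a counterexample $(a_S,a'_S,P_S)$. The maps $P_S$ range over a finite set. Take limits along an ultrafilter on the finite subsets of $\GG$ that contains $\{S:y\in S\}$ for every $y$. We obtain $u$, $u'$ and $P\notin\mathcal A(C)$ with $u'_c\phi=u_c\phi+P(c)$ for all $c$. Applying $\bar u_c$ shows that $\bar u*u'$ satisfies \eqref{eq:A}, a contradiction.

\smallskip\noindent\emph{Step 2.} For $y\in S$, the map $x\mapsto(\phi(x),\phi(x+y))$ is a morphism to one component of the arrow space of $N$. Compose it with the projection to the $(j-1)$-step factor of that component, and let $\phi'$ be the tuple of these morphisms for $y\in S$. By (N3), $\phi'(x)$ determines $(\phi(x+y))_{y\in S}$ up to adding a common element of $Z$. In particular it determines $\pi\phi(x)$.

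Choose representatives $(y_n)$ of the elements $y\in S$. For almost all $n$, the same construction gives morphisms $\phi'_n$ from $G_n$ to the same $(j-1)$-step nilspace. They take values in a fixed finite set, and their ultralimit is $\phi'$. By induction there is a finite set $\mathcal U'$ such that $\phi'_n=(\phi')^{h'_n}$ for almost all $n$, with $h'_n$ a $\mathcal U'$-word.

There are only finitely many possible maps $(\phi_n,\phi'_n)\circ b$ with $C$ small and $b\in\Hom(C,G_n)$. By \L o\'s's theorem, for almost all $n$, each of them equals $(\phi,\phi')\circ a'$ for some $a'\in\Hom(C,\GG)$. Fix $n$ with all these properties.

\smallskip\noindent\emph{Step 3.} Choose $a\in\Hom(G_n,\GG)$ with $\phi^{h'_n}=\phi\circ a$ and $\phi'_n=\phi'\circ a$. Then $\phi_n$ and $\phi\circ a$ have the same projection under $\pi$. So $P=\phi_n-\phi\circ a$ is a polynomial $G_n\to Z$ of degree $\le j$.

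Let $C\le G_n$ be the sum of at most $k$ of the cyclic summands, and let $a'$ correspond to its inclusion as in Step 2. Then $\phi'\circ a'=\phi'\circ a|_C$ and $\phi\circ a'=\phi\circ a|_C+P|_C$. Thus \eqref{eq:S} holds, and $P|_C\in\mathcal A(C)$.

For a set $E$ of summands, let $\mathrm{pr}_E$ be the projection onto their sum. By M\"obius inversion,
\[
P=\sum_E\sum_{E'\subset E}(-1)^{|E\setminus E'|}P\circ\mathrm{pr}_{E'}.
\]
The inner sum is an $|E|$-fold derivative of $P$ at $0$, so it vanishes when $|E|>k$. Hence $P=\sum_iP_i\circ a_i$ with $C_i$ small, $a_i\in\Hom(G_n,C_i)$ and $P_i\in\mathcal A(C_i)$.

Let $\mathcal U$ consist of $\mathcal U'$ together with one ultrafilter satisfying \eqref{eq:A} for each element of each $\mathcal A(C)$. This is a finite set that does not depend on $n$. Let $u^i$ be the ultrafilter chosen for $P_i$, and put $h_n(x)=h'_n(x)\prod_iu^i_{a_i(x)}$. Then
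\[
\phi^{h_n}(x)=\bigl(h'_n(x)(\phi+P(x))\bigr)(0)=\phi(a(x))+P(x)=\phi_n(x).\qedhere
\]
\end{proof}

\section{Proof of the main theorems for admissible groups}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The statement depends only on the cubes of $\Gamma$. So we may assume that $\Gamma$ is an abelian group with the standard filtration, or a $k$-admissible weighted group.

We first bound the exponent (compare \cite[\S2.5]{Sze}). Apply (N1) to the cubes $(x+(n+|\omega|)h)_\omega$. Any $k+1$ consecutive terms of the sequence $\phi(x+nh)$ determine both the next term and the previous one. So this sequence has a period of at most $s^{k+1}$, and $\phi$ is invariant under $m\Gamma$, where $m=(s^{k+1})!$. By (N1) it is also invariant under $\Gamma_{k+1}$. Passing to the quotient, and using Pr\"ufer's theorem, we may assume that $\Gamma$ is a $k$-admissible weighted group with orders dividing $m$ and weights at most $k$.

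It suffices to treat finite $\Gamma$. Indeed, by \eqref{eq:torsion} the polynomials may be normalized to take values in $m^{-k}\Z/\Z$. The general case then follows by taking a pointwise ultralimit over the finite sub-sums of $\Gamma$.

Suppose that no $r$ works. Then there are finite groups $G_n$ of this kind, and morphisms $\phi_n\colon G_n\to N_n$ to $k$-step nilspaces with at most $s$ values, such that $\phi_n$ is not a function of $n$ polynomials of degree $\le k$. After passing to a subsequence, the same types of summands occur in every $G_n$. We use these types to define basic groups, all of which are then $k$-admissible.

The ultraproduct $N$ of the $N_n$ is a $k$-step nilspace, and the ultraproduct $\Sigma\subset N$ of the images $\phi_n(G_n)$ is finite. For almost all $n$ there is a bijection $\phi_n(G_n)\to\Sigma$ that preserves $(k+1)$-cubes, and hence all cubes by (N1). So we may assume that every $\phi_n$ is a morphism to $N$ with values in $\Sigma$.

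Take $\mathcal U$ from Proposition~\ref{prop:words}, and let $C=\bigoplus_{u\in\mathcal U}C_u$. Push each $u\in\mathcal U$ forward to $\Hom(C,\GG)$ by composing with the projection $C\to C_u$, and let $v$ be the convolution of the results. Then $v_c=u_c$ for $c\in C_u$. Put $\Psi(c)=v_c$. For almost all $n$, the value $\phi_n(x)$ is determined by an operator
\[
\Psi(a_1(x))\cdots\Psi(a_l(x))
\]
on $\mathcal M(N)$, where $l$ and the maps $a_i\in\Hom(G_n,C)$ depend on $n$ but not on $x$. By Lemma~\ref{lem:poly} and Theorem~\ref{thm:magnus}, this operator is determined by
\[
\mu(a_1(x))\cdots\mu(a_l(x))-1\in R_+.
\]
By the Leibniz rule, the derivatives of this map of total weight $w$ take values in $J^wR$. So it is a polynomial of degree $\le k$ from $G_n$ to the additive group $R_+$. That group is finite and independent of $n$, so it embeds in a fixed torus $\T^r$. This is a contradiction for $n\ge r$.
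\end{proof}

\begin{lemma}\label{lem:finite}
Let $G$ be a weighted group of exponent dividing $m$, and let $N$ be a $k$-step compact nilspace of finite rank. Then every morphism $G\to N$ takes $O_{N,m}(1)$ values.
\end{lemma}

\begin{proof}
Consider two morphisms $\Z/m\Z\to N$ that agree at $0$ and in the $(j-1)$-step factor. In the $j$-step factor they differ by a polynomial, which by \eqref{eq:torsion} takes values in the $m^j$-torsion of a compact abelian Lie group. This torsion group is finite. So there are $O_{N,m}(1)$ morphisms $\Z/m\Z\to N$ with a given value at $0$. Now compose the given morphism with $n\mapsto nx$, for each $x\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
By (N4) we may take the system to be a compact $k$-step nilspace $X$, which is an inverse limit of nilspaces $X_i$ of finite rank, with projections $\pi_i$. The measure is ergodic and has full support, so some point $x_0$ has a dense orbit. The maps $\gamma\mapsto\pi_i(T^\gamma x_0)$ are morphisms. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:pointwise},
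\[
\pi_i(T^\gamma x_0)=F_i(\mathbf P_i(\gamma))\qquad(\gamma\in\Gamma),
\]
where $\mathbf P_i$ is a tuple of polynomials of degree $\le k$ with values in a finite set $A_i$.

Let $\Gamma$ act on $\prod_iA_i^\Gamma$ by $(\gamma y)_i(x)=y_i(x\gamma)$, and let $Y$ be the orbit closure of $y_0=(\mathbf P_i)_i$. The map $y\mapsto(F_i(y_i(1)))_i$ is continuous and sends $\gamma y_0$ to $T^\gamma x_0$. So it is an equivariant surjection $Y\to X$. As $\Gamma$ is amenable, the measure on $X$ lifts to an invariant measure on $Y$, and we may pass to an ergodic component.

Each $y_i$ is a pointwise limit of translates of $\mathbf P_i$, and so has degree $\le k$. Hence the components of the coordinate maps $y\mapsto y_i(x)$ are polynomials of degree $\le k$ on $Y$. They separate points, so $Y$ is Abramov of order $\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
We may replace $G$ by its weighted model. Its summands are the cyclic factors of the structure groups $G_w/G_{w+1}$, so its exponent divides $m$. By (N5), $f$ has inner product at least $\frac12\delta^{2^{k+1}}$ with a $1$-bounded function of a morphism $G\to N$, where $N$ belongs to a finite list depending only on $k$ and $\delta$.

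By Lemma~\ref{lem:finite}, Theorem~\ref{thm:pointwise} and \eqref{eq:torsion}, this function has the form $F(P_1,\dots,P_r)$. Here $r=O_{k,m,\delta}(1)$, each $P_i$ has degree $\le k$, and $F$ is a $1$-bounded function on $(m^{-k}\Z/\Z)^r$. The Fourier coefficients of $F$ have $\ell^1$ norm at most $m^{kr/2}$. So some integer combination $P$ of the $P_i$ works, with $\varepsilon=\frac12\delta^{2^{k+1}}m^{-kr/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Part (i) is Pr\"ufer's theorem. For (ii) and (iii), we split each $\Gamma_w/\Gamma_{w+1}$ into cyclic groups $C_i$ of prime power order, and give them weight $w$. Suppose that each inclusion $C_i\to\Gamma_w/\Gamma_{w+1}$ lifts to a morphism $\sigma_i\colon C_i\to\Gamma$ with $\sigma_i(0)=1$. Put $\sigma(x)=\prod_i\sigma_i(x_i)$, in a fixed order of non-decreasing weight. This is a bijective morphism $\bigoplus_iC_i\to\Gamma$.

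Every cube of $\Gamma$ is the image of a cube. Indeed, a cube with values in $\Gamma_w$ agrees modulo $\Gamma_{w+1}$ with the image of a cube in the summands of weight $w$. We divide by this image on the left and repeat with $w+1$. So $\sigma$ is an isomorphism of nilspaces.

In case (iii), split the additive group of the ring into cyclic groups, and let the $\sigma_i$ be the homomorphisms given by elementary matrices.

In case (ii), we may treat one prime at a time, and then $C_i=\Z/p\Z$. Let $g\in\Gamma_w$ represent its generator, and let $Q\colon\Z/p\Z\to\Z$ be $\Delta^{p-2}1_{\{0\}}$ minus its value at $0$. Since $\Delta^{p-1}1_{\{0\}}\equiv1\pmod p$, we have $Q(x)\equiv x\pmod p$. On functions of period $p$ we have $\Delta^p\in p\Delta\,\Z[\Delta]$. So every $n$-fold derivative of $Q$ is divisible by $p^e$, where $e=\lceil(n-1)/(p-1)\rceil$. As $p^e\ge n$, the $n$-fold derivatives of $\sigma_i(x)=g^{Q(x)}$ lie in $\Gamma_{nw}$. Thus $\sigma_i$ is a morphism.
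\end{proof}

\section{Arbitrary abelian groups}\label{sec:abelian}

In this section $\Gamma$ is a countable abelian group, possibly finite. We use the standard properties of the Host--Kra seminorms $U^{k+1}$ from \cite[\S\S3--4]{HK} and \cite[Appendix A]{BTZ}, with $\|f\|_{U^1}=|\int f|$. In particular, $\|f\|_{U^{k+1}}=0$ if and only if $\E(f|\ZZ^{\le k})=0$, and polynomials of degree $\le k$ are $\ZZ^{\le k}$-measurable. Densities are taken along a fixed F\o lner sequence.

If $P$ has degree $\le K$ and $n=M\cdot K!$, then
\begin{equation}\label{eq:binomial}
\partial_{nh}P=\sum_{j=1}^K\binom nj\partial_h^jP,\qquad\text{and $M$ divides }\binom nj\text{ for }1\le j\le K.
\end{equation}

\subsection{Reduction to bounded exponent}

The first lemma is a simple instance of the principle that bias forces structure; compare \cite{TZ}.

\begin{lemma}\label{lem:bias}
For $K,k\ge0$ and $\eta>0$ there is $M=M(K,k,\eta)\ge1$ with the following property. If $P$ is a polynomial of degree $\le K$ on an ergodic $\Gamma$-system and $\|e(P)\|_{U^{k+1}}\ge\eta$, then $MP$ has degree $\le k$.
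\end{lemma}

\begin{proof}
We induct on $K$, the case $K\le k$ being trivial. Put $k'=\max(k,1)$. By the recursive formula for the seminorms, or the mean ergodic theorem if $k=0$, there is $c=c(k,\eta)>0$ such that $\|e(\partial_hP)\|_{U^{k'}}\ge c$ for a set of $h$ of upper density at least $c$. By induction, $\partial_h(M_1P)$ has degree $\le k'-1$ for these $h$, with $M_1$ bounded.

The $h$ with this last property form a subgroup of index at most $1/c$. It contains $n\Gamma$ for $n=\lfloor1/c\rfloor!$. If a multiple of $M_1P$ has degree $d>k'$, then its $d$-fold derivative, which is additive in each direction, is killed by $n$. So $M_2P$ has degree $\le k'$, where $M_2=n^KM_1$. This settles the case $k\ge1$.

If $k=0$, then $M_2\partial_hP$ is a constant $\chi(h)$. By \eqref{eq:binomial}, $\partial_{M_2K!h}P=K!\chi(h)$. This constant must vanish, because $\int e(P)\ne0$. So $K!M_2P$ is invariant, and hence constant.
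\end{proof}

\begin{lemma}\label{lem:split}
Let $P\colon\Gamma\to\T$ have degree $\le K$, where $K\ge1$, and suppose that $MP$ has degree $\le k$. Put $n=M\cdot K!$. Then $n^K(P-Q)=0$ for some polynomial $Q\colon\Gamma\to\T$ of degree $\le k$.
\end{lemma}

\begin{proof}
By the compactness of $\T^\Gamma$, we may assume that $\Gamma$ is a finite direct sum of cyclic groups of infinite or prime power order. By \eqref{eq:torsion}, $n^KP$ is invariant under the summands whose order divides $n$. So we may set those coordinates to zero, and assume that there are no such summands.

Pull $P$ back to a free abelian group and write $P=\sum_\alpha c_\alpha\binom x\alpha$. Let $P'$ be the sum of the terms with $|\alpha|>k$. Their coefficients are killed by $M$. It suffices to show that $P'$ descends to $\Gamma$, for then $Q=P-P'$ works.

Suppose that the $i$-th summand has order $p^b\nmid n$, and let $|\alpha|>k$ and $\alpha_i>0$. By \eqref{eq:torsion}, $c_\alpha$ is killed by a power of $p$, and hence by the $p$-part of $M$. That $p$-part divides $\binom{p^b}j$ for $1\le j\le K$. By Vandermonde's identity, $c_\alpha\binom x\alpha$ has period $p^b$ in $x_i$, as required.
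\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(i)]
One direction is trivial. For the other, let $\XX$ have order $\le k$ and be a factor of an ergodic system $\YY$ generated by polynomials. There is a countable group of polynomials whose phases span a dense subspace of $L^2(\YY)$. Let $P_1,P_2,\dots$ be those of its members whose phases have non-zero $U^{k+1}$ seminorm. The functions $\E(e(P_i)|\ZZ^{\le k}(\YY))$ generate $\ZZ^{\le k}(\YY)$, which contains $\XX$.

By Lemmas~\ref{lem:bias} and~\ref{lem:split}, there are integers $n_i\ge1$ such that, for almost every $y$, the set
\[
\{Q\colon\Gamma\to\T\text{ of degree}\le k:\ n_iQ(\gamma)=n_iP_i(T^\gamma y)\text{ for all }\gamma\}
\]
is non-empty. It is a coset of a compact group that does not depend on $y$. Choose an element of each coset according to Haar measure, independently for different $i$, and let $\Gamma$ act on these elements by translation. This defines an extension of $\YY$. Let $\YY'$ be a generic ergodic component of it.

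Evaluating the $i$-th chosen element at $0$ gives a polynomial $Q_i$ of degree $\le k$ on $\YY'$. The polynomial $R_i=P_i-Q_i$ satisfies $n_iR_i=0$. By \eqref{eq:binomial}, $\Gamma$ acts on the factor $\YY_i$ generated by $R_i$ through a quotient of bounded exponent. By Theorem~\ref{thm:nilpotent}, $\ZZ^{\le k}(\YY_i)$ has an extension $\mathrm A_i$ that is Abramov of order $\le k$. Moreover,
\[
\E(e(P_i)|\ZZ^{\le k}(\YY))=\E(e(P_i)|\ZZ^{\le k}(\YY'))=e(Q_i)\,\E(e(R_i)|\ZZ^{\le k}(\YY_i)).
\]

Join $\YY'$ with all the $\mathrm A_i$, relatively independently over the factors $\ZZ^{\le k}(\YY_i)$, and take a generic ergodic component. In it, the factor generated by the $Q_i$ and the $\mathrm A_i$ is Abramov of order $\le k$, and it contains $\XX$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Apply Lemma~\ref{lem:bias} to the action of $G$ on itself, and then Lemma~\ref{lem:split}. We get $P=Q+R$, where $Q$ has degree $\le k$ and $R$ is killed by an integer bounded in terms of $K,k,\delta$. By \eqref{eq:binomial}, $R$ descends to $G/mG$ for a bounded $m$. Since $\|e(R)\|_{U^{k+1}}=\|e(P)\|_{U^{k+1}}\ge\delta$, the claim follows from Theorem~\ref{thm:inverse} applied to $e(R)$ on $G/mG$.
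\end{proof}

\subsection{Necessity of bounded exponent}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(ii)]
Sufficiency is contained in Theorem~\ref{thm:nilpotent}. Now let $\Gamma$ have unbounded exponent. By part (i), it suffices to find an ergodic system of order $\le2$ that is not a factor of an Abramov system of order $\le2$. We adapt the familiar Heisenberg example for $\Z$-actions, using a commutator calculation of Conze--Lesigne type.

\smallskip\noindent\emph{Construction.}
If $\Gamma$ is not torsion, it maps onto a non-zero subgroup of $\Q$. If it is torsion, then each subgroup $\{\chi\in\hat\Gamma:n\chi=0\}$ has infinite index and so is Haar null. Some character therefore maps $\Gamma$ onto an infinite subgroup of $\Q/\Z$. In both cases we may pass to a quotient, and assume that $\Gamma$ is infinite and is an increasing union of cyclic groups. By the same index argument, Haar-almost every pair $(\alpha,\beta)\in\hat\Gamma^2$ is linearly independent over $\Z$. Fix such a pair.

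Let $H=\R^3$ with the law $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$ and the lower central filtration. Let $\Lambda=\Z^3$ and $N=H/\Lambda$. This is a $2$-step nilspace with projection $\pi\colon N\to\T^2$ and top structure group $\T$.

For $h\in\Gamma$, let $a_h,b_h\in[0,1)$ represent $\alpha(h)$ and $\beta(h)$. Choose $g=(a_h,b_h,c)$, where, if $h$ has finite order $n$, we pick $c$ so that $g^n\in\Lambda$. Then $jh\mapsto g^j\Lambda$ is a morphism $\langle h\rangle\to N$ that lifts $(\alpha,\beta)$. By compactness there is a morphism $\Gamma\to N$ that lifts $(\alpha,\beta)$.

Let $\XX$ be its orbit closure in $N^\Gamma$, with an ergodic measure, and let $\Phi\colon\XX\to N$ be evaluation at $0$. Then $\Phi$ generates $\XX$, and:
\begin{itemize}
\item[($*$)] for almost every $y$, the map $\gamma\mapsto\Phi(T^\gamma y)$ is a morphism whose projection to $\T^2$ is $\pi\Phi(y)+(\alpha,\beta)(\gamma)$.
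\end{itemize}
So $\Phi$ maps almost every point of the Host--Kra cube measure $\mu^{[3]}$ to a cube of $N$. By (N1), its value at one vertex is a function of the other seven vertices. This is the defining property of $\ZZ^{\le2}$-measurability \cite[\S4]{HK}. Hence $\XX$ has order $\le2$.

\smallskip\noindent\emph{The obstruction.}
Suppose that $\XX$ is a factor of an Abramov system $\YY$ of order $\le2$. Choose a continuous $1$-bounded function $F$ on $N$ such that $F(z+t)=e(t)F(z)$ for $t\in\T$ and $F\circ\Phi$ is not almost everywhere zero. Then $\int F(\Phi)e(-P)\ne0$ for some polynomial $P$ of degree $\le2$ on $\YY$. Replacing $\Phi$ by $\Phi-P$ preserves $(*)$. So we may assume that $\eta=|\int F\circ\Phi|>0$.

Put $g_h=(a_h,b_h,0)$, and define $E_h\colon\YY\to\T$ by $\Phi\circ T^h=g_h\Phi+E_h$. Take the image under $\Phi$ of a $2$-cube in an orbit. Concatenating it with its $T^h$-shift, or with its $g_h$-translate, gives two $3$-cubes of $N$ with the same projection. By (N2), $E_h$ has degree $\le1$. Thus $\partial_{h'}E_h=\chi_h(h')$ for some $\chi_h\in\hat\Gamma$. Computing $\Phi\circ T^{h+h'}$ in two ways gives
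\begin{equation}\label{eq:commutator}
\chi_h(h')-\chi_{h'}(h)=a_{h'}b_h-a_hb_{h'}\pmod1 .
\end{equation}

Define $G_h\in C(\T^2)$ by $G_h(\pi z)=F(g_hz)\overline{F(z)}$. By the mean ergodic theorem, the quantity
\[
\int F(\Phi\circ T^h)\overline{F(\Phi)}=\int e(E_h)\,G_h(\pi\Phi)
\]
has absolute value at least $\eta^2/2$ for a set of $h$ of positive upper density. The $G_h$ are equicontinuous. So they can be approximated uniformly, to within $\eta^2/4$, by trigonometric polynomials with frequencies in a fixed finite set. Eigenfunctions with distinct eigenvalues are orthogonal, so for these $h$ the character $\chi_h$ lies in a fixed finite subset of $\Z\alpha+\Z\beta$.

Hence $\chi_h$ equals a single character $n\alpha+n'\beta$ on a set $A$ of positive upper density. As $(\alpha,\beta)$ is equidistributed in $\T^2$, the closure $B$ of $\{(a_h,b_h):h\in A\}$ has positive area. By \eqref{eq:commutator}, the non-constant real polynomial
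\[
n(a'-a)+n'(b'-b)-a'b+ab'
\]
takes only integer values on $B\times B$. This is impossible, since its level sets are null.
\end{proof}

\appendix
\section{Nilspaces}\label{app}

A nilspace is a set $N$ with families of \emph{cubes} $\{0,1\}^n\to N$ that satisfy the composition, ergodicity and corner completion axioms \cite[Definition 1.2.1]{Can1}. A \emph{morphism} is a map that preserves cubes. The cubes of a filtered group $\Gamma$ form the group generated by the tuples equal to some $g\in\Gamma_w$ on a face of codimension $w$, and to $1$ elsewhere (with $\Gamma_0=\Gamma$). Morphisms between filtered groups are exactly the polynomial maps, and they are closed under pointwise products \cite[\S2.2]{Can1}. We use the following facts.

\begin{itemize}
\item[(N1)] In a $k$-step nilspace, each vertex of a $(k+1)$-cube is determined by the others. For $n\ge k+1$, a map on $\{0,1\}^n$ is a cube if and only if its $(k+1)$-dimensional faces are cubes \cite[\S3.2]{Can1}.

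\item[(N2)] Let $N$ be $j$-step, with $j\ge1$. Write $z\sim z'$ if there are two $j$-cubes that take the values $z$ and $z'$ at one vertex and agree at all the others. The quotient map $\pi\colon N\to N/{\sim}$ is a morphism onto a $(j-1)$-step nilspace. Its fibres are the orbits of a free action of an abelian group $Z$. Adding a $Z$-valued map to a cube gives a cube if and only if the alternating sum of that map vanishes on every $(j+1)$-dimensional face \cite[\S3.2]{Can1}. So the morphisms from a filtered group to $N$ with a given projection differ exactly by the $Z$-valued polynomials of degree $\le j$.

\item[(N3)] The \emph{arrow space} of a $j$-step nilspace $N$ is $N\times N$, in which a pair of $n$-cubes is a cube when its concatenation is an $(n+1)$-cube of $N$. It is a disjoint union of $j$-step nilspaces, its \emph{components} \cite[\S3.1]{Can1}. If $(z_0,z_1)\sim(z'_0,z'_1)$ in a component, then $z'_0=z_0+\zeta$ and $z'_1=z_1+\zeta$ for a common $\zeta\in Z$. To see this, note that the relation gives two $(j+1)$-cubes of $N$ that differ only at two adjacent vertices, and apply (N2).

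\item[(N4)] Let $\Gamma$ be a countable filtered group. An ergodic $\Gamma$-system of order $\le k$ is isomorphic to a compact $k$-step nilspace with its Haar measure, on which each $\Gamma_w$ acts by continuous translations of height $w$ \cite[Theorem 5.11]{CS1}. In particular, the orbit maps are morphisms. The Haar measure has full support. The nilspace is an inverse limit of compact $k$-step nilspaces of \emph{finite rank}, meaning that their structure groups are Lie groups \cite[\S\S2.2, 2.7]{Can2}.

\item[(N5)] For $k\ge1$ and $\delta>0$ there is a finite list of compact $k$-step nilspaces of finite rank with the following property. If $G$ is a finite filtered group, $|f|\le1$ and $\|f\|_{U^{k+1}(G)}\ge\delta$, then $|\E_{x\in G}f(x)\overline{F(\phi(x))}|\ge\frac12\delta^{2^{k+1}}$ for some morphism $\phi$ from $G$ to a nilspace in the list and some $F$ with $|F|\le1$. This is a special case of \cite[Theorem 1.6]{CS2}.
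\end{itemize}

\end{document}
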